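# Universality of agnostic transductive learning

Claude

*Autonomous unpublished manuscript*

## Abstract

We compare two ways of evaluating a learning algorithm against a class of prediction rules. In the PAC model the observations are independent and identically distributed; in the transductive model the leave-one-out loss must be nearly optimal on every data set. For general bounded losses, the known conversion of a PAC learner of accuracy $\epsilon$ into a transductive one multiplies the sample size by $1/\epsilon$. Dughmi, Kalayci and York asked whether the two models are nevertheless equivalent. We answer this question in two parts. (1) For proper learners they are equivalent, for every class and every bounded loss. (2) For unrestricted learners they are not: the equivalence fails for the square loss, and for a metric loss the whole factor $1/\epsilon$ can be necessary. A consequence of (1) is that, in every proper learning problem with bounded loss, confidence $1-\delta$ costs only constant factors and an additive $O(\epsilon^{-2}\log(1/\delta))$ observations.

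## 1 Introduction

Let $z_1,z_2,\ldots$ be observations, let $H$ be a class of prediction rules, and let $\ell(f,z)\in[0,1]$ be the loss of a rule $f$ on an observation $z$. The usual assumption of agnostic learning is that the observations are IID (independent and identically distributed) with an arbitrary unknown distribution $P$. The learner has to output a rule $f$ with small *excess risk*
$$
L_P(f)-L_P^*,\qquad L_P(f):=\int\ell(f,z)\,P(dz),\qquad L^*_P:=\inf_{h\in H}L_P(h). \tag{1}
$$
If (1) is required to be small with high probability, we have the *PAC model*.

The *transductive model* involves no distribution $P$. A data set is fixed, one of its elements is hidden at random, and the learner is trained on the others. Its average loss on the hidden element is compared with the average loss of the best rule in $H$.

A transductive learner can be turned into a PAC learner at little cost [1, 6]. The known general reduction in the other direction is expensive: it multiplies the sample size by $1/\epsilon$, where $\epsilon$ is the required accuracy [2, 6]. Dughmi, Kalayci and York [6] showed that this factor is not needed in binary classification and asked whether the models are equivalent more broadly. Dewasurendra [5] recently proved equivalence up to logarithmic factors for multiclass classification, leaving aside general bounded losses. Other recent leave-one-out bounds, proved by direct constructions, can be found in [7, 9, 11].

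We show that the answer depends on whether the learner is *proper*, i.e., always outputs an element of $H$. The results are summarized in Table 1.

**Table 1.** The factor by which the sample size grows when we pass from IID observations to the transductive model. Constant factors in $\epsilon$ and additive terms not depending on $H$ are ignored.

| Setting | Factor | Source |
|---|---|---|
| Any bounded loss | $O(1/\epsilon)$ | [2, 6] |
| Binary classification | $O(1)$ | [6] |
| Multiclass classification | polylogarithmic | [5] |
| **Any bounded loss, proper learners** | $O(1)$ | Theorems 1, 2 |
| **Square loss** | can be $\Omega(\epsilon^{-1/2})$ | Theorem 3 |
| **Metric losses** | can be $\Omega(1/\epsilon)$ | Theorem 4 |

Our question has an analogue in the treatment of conformal prediction by Vovk, Nouretdinov and Gammerman [15], who condition on a sufficient statistic and draw two conclusions. First, an error probability that is the same under all distributions in the model must, by completeness, keep this value conditionally on the statistic. This makes conformal predictors universal. Second, conditional guarantees at different steps can be combined by running time backwards, as we do in Section 6. For IID observations the statistic is the *bag*, or multiset, of observations, and a conditional expectation given the bag is a leave-one-out average. The question of [6] is therefore a question of universality.

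Completeness applies to equalities, whereas a bound on (1) is an inequality. For a proper learner, however, (1) is also nonnegative, and so we have an approximate equality. We show that this is enough, with constants that do not depend on $H$, on $\ell$, or on the size of the bag.

The closest earlier result is that of Shalev-Shwartz, Shamir, Srebro and Sridharan [14]: every properly learnable problem can be learned by a stable approximate empirical risk minimizer. They achieve stability by training on a vanishing fraction of the data, which slows down the rate of convergence. Our learners train on a constant fraction.

Section 2 gives the definitions and recalls the known reductions. Section 3 states the two universality theorems. Sections 4 and 5 contain the counterexamples. Section 6 moves to the on-line protocol and derives consequences for random orderings and for confidence, and Section 7 concludes. The four theorems are proved in Appendix A.

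## 2 Transductive protocol

### Three criteria of accuracy

A *learner* is a randomized map from finite sequences of observations to prediction rules. All functions and events are assumed measurable, and $\epsilon,\delta\in(0,1)$. In supervised problems $z=(x,y)$, a rule is any function from objects $x$ to labels $y$, and the loss compares $f(x)$ with $y$.

For $S=(z_1,\ldots,z_n)$ we write $S_{-i}$ for $S$ without its $i$th element. We write $L_S$ and $L_S^*$ for $L_P$ and $L_P^*$ when $P$ is the empirical distribution of $S$.

> **Transductive protocol**
>
> Reality chooses $S=(z_1,\ldots,z_n)$.
> An index $i$ is drawn uniformly from $\{1,\ldots,n\}$.
> Learner observes $S_{-i}$ and outputs a rule $f$.
> Learner suffers the loss $\ell(f,z_i)$.

**Definition 1.** The *transductive regret* of a learner $A$ at size $n$ is
$$
\sup_S\Bigl(\frac1n\sum_{i=1}^n\mathbb E\,\ell(A(S_{-i}),z_i)-L_S^*\Bigr).
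$$

**Definition 2.** The *IID error* of $A$ at size $k$ is the supremum over $P$ of the expectation of (1), where $f$ is the output of $A$ on $k$ independent observations from $P$. We say that $A$ is *$(\epsilon,\delta)$-PAC* at size $k$ if, for every $P$, (1) is at most $\epsilon$ with probability at least $1-\delta$.

**Definition 3.** The *sample complexity* $m_{\rm tr}(\epsilon)$ is the smallest positive size from which onwards some learner has transductive regret at most $\epsilon$. The complexities $m_{\rm iid}(\epsilon)$ and $m_{\rm pac}(\epsilon,\delta)$ are defined in the same way for the other two criteria. A superscript $\rm p$ means that only proper learners are allowed.

A learner is *invariant* if the distribution of its output depends on its input only through the bag. Shuffling the input makes a learner invariant and does not increase its transductive regret.

### The known reductions

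Let $S$ be IID and $A$ invariant. The expected leave-one-out loss of $A$ is its expected risk at size $n-1$, and $\mathbb E L_S^*\le L_P^*$. Therefore,
$$
m_{\rm iid}(\epsilon)\le m_{\rm tr}(\epsilon),\qquad m^{\rm p}_{\rm iid}(\epsilon)\le m^{\rm p}_{\rm tr}(\epsilon). \tag{2}
$$

Conversely, take a learner with IID error $\epsilon$ at size $k$ and train it on $k$ draws with replacement from $S_{-i}$. These draws are within total variation distance $k/n$ of $k$ draws from $S$. The transductive regret is thus at most $\epsilon+k/n$, and
$$
m_{\rm tr}(2\epsilon)=O\bigl(m_{\rm iid}(\epsilon)/\epsilon\bigr). \tag{3}
$$

## 3 Geometric resampling

Fix $a>0$ and set
$$
p:=e^{-a},\qquad \kappa:=\frac{1+a}{a-1+p}.
$$
A *geometric* random variable will be one that takes the value $j=0,1,\ldots$ with probability $(1-p)p^j$. We have $\kappa<9$ for $a=\ln2$, $\kappa<1.96$ for $a=3$, and $\kappa\to1$ as $a\to\infty$.

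**Definition 4.** The *resampled learner* $A^\circ$ repeats each of its observations an independent geometric number of times, shuffles the resulting list uniformly, and applies $A$ to it.

The learner $A^\circ$ is invariant, and it is proper whenever $A$ is. The resampling scheme is Rubin's Bayesian bootstrap [13] followed by Poisson sampling, and so $A^\circ$ is a form of bagging [4]. Larsen [10] proved that bagging is optimal in realizable binary classification.

### Universality in expectation

**Theorem 1.** *Let $A$ be a proper learner with IID errors at most $\epsilon_0,\epsilon_1,\ldots$ at sizes $0,1,\ldots$. The transductive regret of $A^\circ$ at size $n$ is at most*
$$
\kappa\,\mathbb E\,\epsilon_{K_n},
$$
*where $K_n$ is the sum of $n+1$ independent geometric random variables.*

The proof uses only finitely supported distributions $P$, and it works for all losses with values in $[0,\infty)$. For losses in $[0,1]$ we obtain the following converse to (2).

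**Corollary 1.** *For every class and every loss with values in $[0,1]$,*
$$
m^{\rm p}_{\rm tr}(2\epsilon)\le\max\bigl\{42\,m^{\rm p}_{\rm iid}(\epsilon),\ \lceil161\ln(50/\epsilon)\rceil\bigr\}.
$$

*Proof.* Take $a=3$ and a proper learner with IID error at most $\epsilon$ at size $k$. Let it use the first $k$ elements of any longer list and output a fixed element of $H$ on shorter lists.

The number of nonzero terms among $n$ geometric variables is binomial with mean $np$, and $np\ge2k$ when $n\ge42k$. By the Chernoff bound,
$$
\mathbb P(\text{a sum of $n$ independent geometric variables is less than }k)\le e^{-np/8}\le e^{-n/161}. \tag{4}
$$
The regret is therefore at most $1.96(\epsilon+e^{-n/161})\le2\epsilon$. ∎

By increasing $a$ we can replace $2\epsilon$ with $c\epsilon$ for any $c>1$, at the price of larger constants on the right-hand side.

### Universality in probability

A PAC learner is allowed to fail completely with probability $\delta$, and so its IID error need not be small. This can be handled by rejecting those outputs of $A^\circ$ that fit the data badly.

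**Theorem 2.** *Suppose some proper learner is $(\epsilon,1/3)$-PAC at size $k$. For every $n>\max\{42k,300\}$ there is a proper invariant learner whose transductive regret at size $n$ is at most*
$$
2\epsilon+\frac{34}{\sqrt n}.
$$

*Remark 1.* Neither theorem assumes uniform convergence, convexity, or finiteness of any dimension. The observations need not have labels, so stochastic optimization is covered as well as prediction.

## 4 The square loss

In this section and the next the objects are the positive integers, and
$$
\gamma_x:=\frac1{1+\lfloor x^{1/6}\rfloor}.
$$
These numbers are rational and non-increasing, and $\frac12x^{-1/6}\le\gamma_x\le\min\{\frac12,x^{-1/6}\}$.

Let the label space be $[-1,1]$, and set
$$
\ell(f,(x,y)):=\tfrac14(f(x)-y)^2,\qquad H:=\{h: |h(x)|\le\gamma_x\text{ for all }x\}. \tag{5}
$$
Classes of this kind are familiar from lower bounds for misspecified regression; see, e.g., [12].

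**Theorem 3.** *For the problem (5),*
$$
m_{\rm tr}(\epsilon)\ge(8\epsilon)^{-6},\qquad m_{\rm iid}(\epsilon)=O(\epsilon^{-11/2}),\qquad m_{\rm pac}(\epsilon,\delta)=O\bigl(\epsilon^{-11/2}\ln(2/\delta)\bigr).
$$

The reason for the gap is as follows. A rule in $H$ gains a little on each of very many objects. Under an IID distribution, an improper learner can match this total gain by making much bolder predictions on the few objects that it has already seen. In the transductive protocol Reality can make all objects distinct, and the learner never gets this opportunity.

## 5 Metric losses

The same effect can be made as large as (3) allows. Let $\Sigma$ be the set of sequences $\sigma=(\sigma_1,\sigma_2,\ldots)$ of signs $\pm1$ containing finitely many $-1$. There are two kinds of labels, and each label $y$ has a *mean* $u(y)$:

- the rational numbers $y\in[-1,1]$, with $u(y):=y$;
- the pairs $y=(\sigma,x)$, where $\sigma\in\Sigma$ and $x$ is an object, with $u(y):=\sigma_x\gamma_x$.

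Set $d(y,y):=0$ and
$$
d(y,y'):=\frac{1-u(y)u(y')}2\qquad\text{for }y\ne y'.
$$
If $\xi_y$ are independent random signs with means $u(y)$, then $d(y,y')=\mathbb P(\xi_y\ne\xi_{y'})$, which gives the triangle inequality. Only the labels $\pm1$ have means $\pm1$, so distinct labels are at a positive distance. Thus $d$ is a metric of diameter $1$ on a countable set. Define
$$
\ell(f,(x,y)):=d(f(x),y),\qquad H:=\{h_\sigma:\sigma\in\Sigma\},\qquad h_\sigma(x):=(\sigma,x). \tag{6}
$$

**Theorem 4.** *For the problem (6),*
$$
m_{\rm tr}(\epsilon)=\Theta(\epsilon^{-6}),\qquad m_{\rm iid}(\epsilon)=\Theta(\epsilon^{-5}),\qquad m_{\rm pac}(\epsilon,\delta)=O\bigl(\epsilon^{-5}\ln(2/\delta)\bigr).
$$

Letting each value of a rule reveal the whole rule is a standard device in multiclass learning. Here it ensures that the learner can identify any rule in $H$ whose values often occur as labels.

*Remark 2.* By Corollary 1 and Theorem 2, proper learners need $\Omega(\epsilon^{-6})$ IID observations in both problems. In particular, all proper learners are polynomially suboptimal for (5), although the class is convex and the loss is the square loss.

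## 6 On-line protocol

Now let the observations $\zeta_1,\ldots,\zeta_n$ arrive one by one, with the rule $A(\zeta_1,\ldots,\zeta_{t-1})$ used at step $t$. For a fixed $h\in H$ set
$$
D_t:=\mathbb E_A\,\ell\bigl(A(\zeta_1,\ldots,\zeta_{t-1}),\zeta_t\bigr)-\ell(h,\zeta_t),
$$
where $\mathbb E_A$ averages over the learner's internal randomness. As in [15], let $\mathcal G_t$ be the $\sigma$-algebra generated by the bag of $\zeta_1,\ldots,\zeta_t$ and by $\zeta_{t+1},\ldots,\zeta_n$. These $\sigma$-algebras decrease with $t$.

Suppose the observations are exchangeable and $A$ is invariant, with transductive regret at most $r_t$ at size $t$. Given $\mathcal G_t$, the observation $\zeta_t$ is a uniformly chosen element of the bag. Hence
$$
D_t\text{ is }\mathcal G_{t-1}\text{-measurable}\qquad\text{and}\qquad\mathbb E(D_t\mid\mathcal G_t)\le r_t. \tag{7}
$$

### Random orderings

**Corollary 2.** *Let $A$ be a proper learner with IID errors at most $\epsilon_0\ge\epsilon_1\ge\cdots$, and take $a=\ln2$. Suppose any $n$ observations are presented in a uniformly random order. The expected cumulative loss of $A^\circ$ exceeds that of each rule in $H$ by at most $9(\epsilon_0+\cdots+\epsilon_{n-1})$.*

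*Proof.* By (7) and Theorem 1, the difference is at most $9\sum_jc_j\epsilon_j$, where $c_j:=\sum_{t=1}^n\mathbb P(K_t=j)$. The $c_j$ sum to $n$. A geometric variable has generating function $1/(2-s)$, and $\sum_{t\ge1}(2-s)^{-t}=\sum_{j\ge0}s^j$. Hence $c_j\le1$ for all $j$, and the claim follows since the $\epsilon_j$ are non-increasing. ∎

### The price of confidence

The next proposition is essentially known [1, 6]. We include the short proof because we need the output to be proper.

**Proposition 1.** *Suppose a proper invariant learner $A$ has transductive regret at most $r\ge0$ at sizes $T+1,\ldots,2T$. Set $s:=\sqrt{\ln(4/\delta)/T}$. Then some proper learner is $(2r+10s,\delta)$-PAC at size $3T$.*

*Proof.* We use the Azuma–Hoeffding inequality: the average of $T$ martingale differences, each conditionally confined to an interval of length $2$, exceeds $\sqrt2\,s$ with probability at most $\delta/4$.

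Choose $h\in H$ with $L_P(h)\le L_P^*+(3-2\sqrt2)s$. Apply the inequality to $D_{T+1},\ldots,D_{2T}$ twice. The first application runs backwards in time and uses (7). The second runs forwards, with the opposite sign, and uses
$$
\mathbb E(D_t\mid\zeta_1,\ldots,\zeta_{t-1})=\mathbb E_AL_P(A(\zeta_1,\ldots,\zeta_{t-1}))-L_P(h).
$$
With probability at least $1-\delta/2$ we obtain
$$
\frac1T\sum_{t=T+1}^{2T}\mathbb E_AL_P(A(\zeta_1,\ldots,\zeta_{t-1}))-L_P^*\le r+3s. \tag{8}
$$

Generate $J:=\lceil\log_2(4/\delta)\rceil$ candidates independently, each by choosing $t$ uniformly from this range and running $A$. Their excess risks are nonnegative. Given (8), Markov's inequality shows that one of them has excess risk at most $2r+6s$, except with probability $\delta/4$.

Output the candidate with the smallest average loss on the last $T$ observations. By Hoeffding's inequality, all these averages are within $2s$ of the corresponding risks, except with probability $2J(\delta/4)^8\le\delta/4$. ∎

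Theorem 2 and Proposition 1 give the equivalence of the two models.

**Corollary 3.** *There is an absolute constant $C$ such that, for every class and every loss with values in $[0,1]$,*
$$
\begin{aligned}
m^{\rm p}_{\rm tr}(3\epsilon)&\le C\bigl(m^{\rm p}_{\rm pac}(\epsilon,1/3)+\epsilon^{-2}\bigr),\\
m^{\rm p}_{\rm pac}(3\epsilon,\delta)&\le C\bigl(m^{\rm p}_{\rm tr}(\epsilon)+\epsilon^{-2}\ln(2/\delta)\bigr),\\
m^{\rm p}_{\rm pac}(5\epsilon,\delta)&\le C\bigl(m^{\rm p}_{\rm pac}(\epsilon,1/3)+\epsilon^{-2}\ln(2/\delta)\bigr).
\end{aligned}
$$

*Proof.* The first inequality follows from Theorem 2 and the second from Proposition 1. For the third, apply Proposition 1 to the learner of Theorem 2, with $r=2\epsilon+34/\sqrt T$. The excess risk is at most $4\epsilon+78s$. ∎

The last inequality does not mention the transductive model. The classical way of boosting confidence [8] trains on about $\ln(1/\delta)$ independent samples, which multiplies $m^{\rm p}_{\rm pac}(\epsilon,1/3)$ by $\ln(1/\delta)$. Corollary 3 replaces this factor by an additive term, and that term is already needed for finding the more likely side of a biased coin.

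## 7 Conclusion

For proper learners, a guarantee that holds under all IID distributions can be made to hold conditionally on every bag, at essentially the same rate. In this sense transductive learners are universal, as conformal predictors are in [15]. For unrestricted learners this is false, and the known reduction (3) is optimal.

Two questions remain. We have not determined the largest possible gap for the square loss; it lies between $\epsilon^{-1/2}$ and $\epsilon^{-1}$. It would also be interesting to describe the losses for which the equivalence holds without properness, as it does in classification.

## Appendix A: Proofs of the theorems

We will use the Efron–Stein inequality (see [3], Section 3.1). If $G$ is a square-integrable function of independent random variables and $G_i$ is any square-integrable function of all of them but the $i$th, then
$$
\operatorname{Var}G\le\sum_i\mathbb E(G-G_i)^2.
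$$
We write $\xi_+:=\max\{\xi,0\}$. If $\mathbb E\xi=0$, then $\mathbb E\xi_+\le\frac12\sqrt{\operatorname{Var}\xi}$.

### Proof of Theorem 1

Fix $S=(z_1,\ldots,z_n)$ and set
$$
\lambda:=\frac p{1-p},\qquad\mu:=\frac{1-p}a\in(0,1).
$$
For $w\in[0,\infty)^n$ define $|w|:=\sum_iw_i$ and
$$
\Phi(w):=\inf_{h\in H}\sum_{i=1}^nw_i\,\ell(h,z_i).
$$
The function $\Phi$ is concave, and $\Phi(\mathbf 1)=nL_S^*$, where $\mathbf 1$ is the vector of ones.

Let $W_1,\ldots,W_n$ be independent standard exponential random variables, and set
$$
\phi_S:=\frac1n\,\mathbb E\,\Phi(W).
$$
Given $W$, let $N_1,\ldots,N_n$ be independent Poisson variables with means $\lambda W_i$. Define four vectors depending only on $N$:
$$
B_i:=(1-p)(1+N_i),\qquad U_i:=1+a(N_i-\lambda),
$$
$$
O_i:=\frac{\mathbb I_{N_i=0}}{1-p},\qquad V_i:=1+a-aO_i.
$$
They satisfy
$$
B=\mu U+(1-\mu)\mathbf 1,\qquad aO=(1+a)\mathbf 1-V. \tag{9}
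$$

**Lemma 1.** *The $N_i$ are independent and geometric. Given $N$, the $W_i$ are independent with means $B_i$.*

*Proof.* The pairs $(W_i,N_i)$ are independent, with joint density $e^{-(1+\lambda)w}(\lambda w)^j/j!$. Integration over $w$ gives $\lambda^j/(1+\lambda)^{j+1}=(1-p)p^j$. Given $N_i=j$, the variable $W_i$ has the gamma distribution with shape $1+j$ and rate $1+\lambda=1/(1-p)$. ∎

**Lemma 2.** *Each of $U$ and $V$ has independent nonnegative components of variance at most $1$. Each of $\mathbb E\Phi(U)$, $\mathbb E\Phi(V)$ and $\Phi(\mathbf 1)$ is at least $n\phi_S$.*

*Proof.* The statement involves only the separate distributions of $N$ and $W$, so we may couple them differently. Let $W'$ be distributed as $W$ and take $N_i:=\lfloor W_i'/a\rfloor$, which is geometric.

By the lack of memory, $W'_i-aN_i$ is independent of $N_i$. Its mean is $1-a\lambda$, and so $U=\mathbb E(W'\mid N)$. Also $\mathbb E(W_i'\mid N_i\ge1)=1+a$ and $\mathbb EV_i=1$, and so $V=\mathbb E(W'\mid O)$. Finally, $\mathbf 1=\mathbb EW'$.

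Conditional expectation preserves nonnegativity and does not increase variance. The inequalities for $\Phi$ follow from Jensen's inequality. ∎

Let $h$ be the output of $A$ on the shuffled list containing $N_i$ copies of each $z_i$, and let $g_i:=\ell(h,z_i)$. Given $N$, the rule $h$ is independent of $W$. It is distributed as $A^\circ(S)$, and conditionally on $N_i=0$ it is distributed as $A^\circ(S_{-i})$. The leave-one-out loss of $A^\circ$ on $S$ is therefore $\frac1n\mathbb E(O\cdot g)$. Since $A$ is proper,
$$
w\cdot g\ge\Phi(w)\qquad\text{for all }w\in[0,\infty)^n. \tag{10}
$$

Given $W$ and $|N|=k$, the list consists of $k$ independent draws from the distribution giving weight $W_i/|W|$ to $z_i$. Applying the bound on the IID error to this distribution and multiplying by $|W|$, we get
$$
\mathbb E(B\cdot g)=\mathbb E(W\cdot g)\le n\phi_S+\mathbb E\bigl(|W|\,\epsilon_{|N|}\bigr)=n\phi_S+n\,\mathbb E\,\epsilon_{K_n}. \tag{11}
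$$
The first equality follows from Lemma 1. For the last one, note that $w/n$ times the gamma density with shape $n$ is the gamma density with shape $n+1$.

By (10) and Lemma 2, both $\mathbb E(U\cdot g)$ and $\mathbb E(V\cdot g)$ are at least $n\phi_S$. Together with (11), the first identity in (9) now gives
$$
(1-\mu)\bigl(\mathbb EL_S(h)-\phi_S\bigr)\le\mathbb E\,\epsilon_{K_n}.
$$
The second identity gives
$$
\frac1n\mathbb E(O\cdot g)-\phi_S\le\frac{1+a}a\bigl(\mathbb EL_S(h)-\phi_S\bigr).
$$
Since $\frac{1+a}{a(1-\mu)}=\kappa$ and $\phi_S\le L_S^*$, the theorem follows. ∎

### Proof of Theorem 2

We keep the notation of the previous proof and take $a=3$, so that $\mu<1/3$ and $\lambda<1/16$. Extend the given learner $A$ to all sizes as in the proof of Corollary 1. For $h\in H$ write
$$
e_S(h):=L_S(h)-\phi_S.
$$

The function $\Phi$ is $1$-Lipschitz in each coordinate. Apply the Efron–Stein inequality, obtaining $G_i$ by replacing the $i$th coordinate with its mean. This shows that $\Phi(W)$, $\Phi(U)$ and $\Phi(V)$ have variances at most $n$. By Lemma 2,
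$$
\mathbb E(\Phi(W)-n\phi_S)_+,\quad\mathbb E(n\phi_S-\Phi(U))_+,\quad\mathbb E(n\phi_S-\Phi(V))_+\ \le\ \tfrac12\sqrt n. \tag{12}
$$

**Lemma 3.** *If $S$ has length $n\ge\max\{42k,300\}$, then with probability at least $1/4$,*
$$
e_S(A^\circ(S))\le\frac32\epsilon+\frac{10}{\sqrt n}.
$$

*Proof.* By (4), $\mathbb P(|N|<k)<1/6$. Conditioning on $W$ and $|N|$ and using the PAC property, we see that
$$
W\cdot g\le\Phi(W)+\epsilon|W| \tag{13}
$$
with probability at least $\frac23\cdot\frac56>\frac12$. When (13) holds, (9) and (10) give
$$
(1-\mu)\,n\,e_S(h)=B\cdot g-\mu\,U\cdot g-(1-\mu)n\phi_S\le\epsilon n+\Xi,
$$
where
$$
\Xi:=\epsilon(|W|-n)+(\Phi(W)-n\phi_S)+(B-W)\cdot g+\mu\,(n\phi_S-\Phi(U)).
$$

The first term of $\Xi$ has mean zero and variance at most $n$. So does the third: given $N$ and $h$, the $B_i-W_i$ are independent and centred, and $\mathbb E\operatorname{Var}(W_i\mid N)\le1$. Together with (12), this gives
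$$
\mathbb E\,\Xi_+\le\tfrac12(3+\mu)\sqrt n\le\tfrac53\sqrt n.
$$
By Markov's inequality, $\Xi>\frac{20}3\sqrt n$ with probability at most $1/4$. It remains to use $1/(1-\mu)<3/2$. ∎

Now fix $n>\max\{42k,300\}$ and set $\tau:=\frac32\epsilon+11/\sqrt n$. Let $\psi$ be the function that equals $1$ on $(-\infty,\tau]$, equals $0$ on $[\tau+1/\sqrt n,\infty)$, and is linear in between.

On input $S'$ of length $n-1$, our learner repeatedly draws $h=A^\circ(S')$, accepts it with probability $\psi(e_{S'}(h))$, and outputs the first accepted rule. This learner is proper and invariant. By Lemma 3, each draw is accepted with probability at least $1/4$.

Fix $S$ of length $n$, let $h$ and $g$ be as in the proof of Theorem 1, and set
$$
\omega:=\psi(e_S(h)),\qquad\omega_i:=\psi(e_{S_{-i}}(h)),\qquad c:=\mathbb E\omega,\qquad c_i:=\mathbb E(O_i\omega_i).
$$
By Lemma 3, $c$ and all $c_i$ are at least $1/4$. When $z_i$ is hidden, the expected loss of our learner is
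$$
t_i:=\frac{\mathbb E(O_i\omega_ig_i)}{c_i}\in[0,1].
$$

We first remove the dependence of the weights on $i$. Both $nL_S(h)-(n-1)L_{S_{-i}}(h)$ and $n\phi_S-(n-1)\phi_{S_{-i}}$ lie in $[0,1]$. Deleting $z_i$ therefore changes each of $L_S(h)$ and $\phi_S$ by at most $1/n$, and so $|\omega-\omega_i|\le2/\sqrt n$. Since $\mathbb EO_i=1$,
$$
c\,t_i=c_it_i+(c-c_i)t_i\le\mathbb E(\omega O_ig_i)+\frac4{\sqrt n}+\bigl|\mathbb E\bigl(\omega(O_i-1)\bigr)\bigr|.
$$
The $O_i$ are independent with variance $\lambda$. For suitable non-random signs $s_i$,
$$
\sum_i\bigl|\mathbb E\bigl(\omega(O_i-1)\bigr)\bigr|=\mathbb E\Bigl(\omega\sum_is_i(O_i-1)\Bigr)\le\sqrt{n\lambda}\le\frac{\sqrt n}4.
$$
Writing $\bar t$ for the average of the $t_i$, we obtain
$$
c\,(\bar t-\phi_S)\le\mathbb E\Bigl(\omega\Bigl(\frac{O\cdot g}n-\phi_S\Bigr)\Bigr)+\frac{17}{4\sqrt n}. \tag{14}
$$

By (9) and (10),
$$
\frac{O\cdot g}n-\phi_S\le\frac43\,e_S(h)+\frac{(n\phi_S-\Phi(V))_+}{3n}.
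$$
When $\omega>0$, the first term on the right is at most $2\epsilon+16/\sqrt n$. By (12), the second has expectation at most $1/(6\sqrt n)$. Substituting into (14) and dividing by $c\ge1/4$,
$$
\bar t-\phi_S\le2\epsilon+\frac{16}{\sqrt n}+4\Bigl(\frac16+\frac{17}4\Bigr)\frac1{\sqrt n}\le2\epsilon+\frac{34}{\sqrt n}.
$$
As $\phi_S\le L_S^*$, the proof is complete. ∎

### Proof of Theorem 3

We start with a lemma that serves for both counterexamples. Let $(x_i,u_i)$, $i=1,\ldots,n$, be IID, where $x_i$ is a positive integer and $u_i\in[-1,1]$. Set
$$
w_x:=\mathbb P(x_1=x),\qquad\beta_x:=\mathbb E(u_1\mathbb I_{x_1=x}),
$$
so that $|\beta_x|\le w_x$. Objects with $w_x=0$ are left out of all sums. Let $n_x$ be the number of $i$ with $x_i=x$, and let $\bar u_x$ be the average of the corresponding $u_i$, with $\bar u_x:=0$ if $n_x=0$.

**Lemma 4.** *Let $\theta\in(0,1]$, $M:=(\theta\epsilon)^{-3}$ and $n\ge\theta^{-1}\epsilon^{-5}$. Then*
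$$
Q:=\sum_{x>M}\bigl(\gamma_x|\beta_x|-\theta\beta_x\bar u_x\bigr)\qquad\text{satisfies}\qquad\mathbb EQ_+\le5\epsilon.
$$

*Proof.* We have $\mathbb E\bar u_x=q_x\beta_x/w_x$, where
$$
q_x:=1-(1-w_x)^n\ge\frac{nw_x}{1+nw_x}.
$$
The expectation of the $x$th term of $Q$ is thus
$$
\gamma_x|\beta_x|-\frac{\theta q_x\beta_x^2}{w_x}\le\frac{\gamma_x^2w_x}{4\theta q_x}\le\frac{\gamma_x^2}{4\theta}\Bigl(w_x+\frac1n\Bigr).
$$
We use this bound for $x\le\epsilon^{-6}$, and the bound $\gamma_x|\beta_x|\le\epsilon w_x$ for larger $x$. Since $\gamma_x^2\le x^{-1/3}$, we have $\gamma_x^2\le\theta\epsilon$ for $x>M$ and $\sum_{x\le\epsilon^{-6}}\gamma_x^2\le\frac32\epsilon^{-4}$. Hence
$$
\mathbb EQ\le\frac\epsilon4+\frac{3}{8\theta n\epsilon^4}+\epsilon\le2\epsilon.
$$

Deleting an observation with object $x$ changes $Q$ by at most $2w_x/n_x$. Given $x_i=x$, the count $n_x-1$ is binomial with parameters $n-1$ and $w_x$, so
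$$
\mathbb E\bigl(n_x^{-2}\mid x_i=x\bigr)\le\mathbb E\Bigl(\frac2{n_x(n_x+1)}\Bigm|x_i=x\Bigr)\le\frac2{n(n+1)w_x^2}.
$$
By the Efron–Stein inequality, $\operatorname{Var}Q\le8/n\le9\epsilon^2$. Therefore $\mathbb EQ_+\le2\epsilon+3\epsilon$. ∎

*Lower bound.* Take $z_i=(i,y_i)$, $i=1,\ldots,n$, where the $y_i$ are independent uniformly random signs. A prediction for $y_i$ made from $S_{-i}$ is independent of $y_i$, so its expected loss is at least $1/4$. A rule in $H$ with $h(i)=\gamma_iy_i$ loses $(1-\gamma_i)^2/4\le(1-\gamma_n)/4$ on $z_i$. For some choice of signs, the regret is therefore at least $\gamma_n/4\ge n^{-1/6}/8$.

*Upper bounds.* Apply Lemma 4 with $u_i:=y_i$, $\theta:=\sqrt\epsilon$, $M=\epsilon^{-9/2}$ and $n:=\lceil\epsilon^{-11/2}\rceil$. The learner outputs
$$
f(x):=\begin{cases}\bar u_x&\text{if }x\le M\\ \theta\bar u_x&\text{otherwise.}\end{cases}
$$
For any rule $f'$,
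$$
4L_P(f')=\mathbb Ey_1^2+\sum_x\bigl(w_xf'(x)^2-2\beta_xf'(x)\bigr).
$$
For a rule in $H$, the $x$th term is at least $-\beta_x^2/w_x$ and also at least $-2\gamma_x|\beta_x|$. Using the former bound for $x\le M$ and the latter for $x>M$, we get
$$
4\bigl(L_P(f)-L_P^*\bigr)\le\sum_{x\le M}w_x\Bigl(\bar u_x-\frac{\beta_x}{w_x}\Bigr)^2+\theta^2+2Q.
$$
Given $n_x$, the expectation of $(\bar u_x-\beta_x/w_x)^2$ is at most $1/\max\{1,n_x\}\le2/(1+n_x)$. Also $\mathbb E(1+n_x)^{-1}\le1/(nw_x)$. The sum over $x\le M$ thus has expectation at most $2M/n\le2\epsilon$, and
$$
\mathbb E\bigl(L_P(f)-L_P^*\bigr)_+\le\tfrac14(2\epsilon+\epsilon+10\epsilon)\le4\epsilon. \tag{15}
$$

After rescaling $\epsilon$, this proves the bound on $m_{\rm iid}$. By Markov's inequality, the excess risk is at most $8\epsilon$ with probability at least $1/2$. Train on $\lceil\log_2(2/\delta)\rceil$ independent samples and choose among the outputs using $O(\epsilon^{-2}\ln(2/\delta))$ further observations. Hoeffding's inequality then gives the bound on $m_{\rm pac}$. ∎

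### Proof of Theorem 4

*Lower bound.* Use the same random data set as in the previous proof. By the triangle inequality, any prediction has expected loss at least $d(1,-1)/2=1/2$. A rule $h_\sigma$ with $\sigma_i=y_i$ for $i\le n$ loses $(1-\gamma_i)/2$ on $z_i$. The regret is at least $\gamma_n/2$, and so $m_{\rm tr}(\epsilon)\ge(4\epsilon)^{-6}$.

*Upper bounds.* Apply Lemma 4 with $u_i:=u(y_i)$, $\theta:=1$, $M=\epsilon^{-3}$ and $n:=\lceil\epsilon^{-5}\rceil$. For any rule $f'$,
$$
L_P(f')=\frac12-\frac12\sum_x\beta_x\,u(f'(x))-\frac12\,\mathbb E\bigl((1-u_1^2)\,\mathbb I_{f'(x_1)=y_1}\bigr). \tag{16}
$$
Set $L^0:=\frac12-\frac12\sum_x\gamma_x|\beta_x|$ and
$$
f(x):=\begin{cases}\operatorname{sign}\bar u_x&\text{if }x\le M\\ \bar u_x&\text{otherwise.}\end{cases}
$$
The values of $f$ are rational, so they are labels.

The estimate $\hat\beta_x:=n_x\bar u_x/n$ has mean $\beta_x$ and variance at most $w_x/n$, and
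$$
|\beta_x|-\beta_x\operatorname{sign}\hat\beta_x\le2|\hat\beta_x-\beta_x|.
$$
By (16), the Cauchy–Schwarz inequality and Lemma 4,
$$
\mathbb E\bigl(L_P(f)-L^0\bigr)_+\le\sum_{x\le M}\sqrt{\frac{w_x}n}+\frac12\mathbb EQ_+\le\sqrt{\frac Mn}+\frac52\epsilon\le\frac72\epsilon. \tag{17}
$$

The learner forms a list of at most $n+1$ candidates: $f$, and $h_\sigma$ for each $\sigma$ occurring in one of the observed labels. Fix $\sigma$ with $L_P(h_\sigma)\le L_P^*+\epsilon$, and let $\pi:=\mathbb P(h_\sigma(x_1)=y_1)$. There are two cases.

- If $\pi\le\epsilon$, then (16) gives $L^0\le L_P(h_\sigma)+\epsilon/2$. By (17), $\mathbb E(L_P(f)-L_P^*)_+\le5\epsilon$.
- If $\pi>\epsilon$, then $h_\sigma$ is missing from the list with probability at most $(1-\epsilon)^n\le1/(n\epsilon)\le\epsilon$.

In both cases, the positive part of the smallest excess risk in the list has expectation at most $5\epsilon$.

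The learner outputs the candidate with the smallest average loss on $n$ further observations. By Hoeffding's lemma, the expected largest deviation of these averages from the risks is at most $\sqrt{\ln(2n+2)/(2n)}=O(\epsilon)$. We thus have (15) with $O(\epsilon)$ on the right-hand side. The upper bounds on $m_{\rm iid}$ and $m_{\rm pac}$ follow as before.

Finally, (3) turns the upper bound on $m_{\rm iid}$ into $m_{\rm tr}(\epsilon)=O(\epsilon^{-6})$, and the lower bound on $m_{\rm tr}$ into $m_{\rm iid}(\epsilon)=\Omega(\epsilon^{-5})$. ∎
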